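\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem*{theomain}{Main Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\MM{\mathcal{M}}
\def\HH{\mathcal{H}}
\def\VV{\mathcal{V}}
\DeclareMathOperator{\mdim}{mdim}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\vc}{vc}

\title{An isomorphism theorem for mean dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an affine homeomorphism of a compact convex set is topologically conjugate to the shift on $([0,1]^D)^\Z$ if and only if it has the specification property and its mean dimension is equal to $D$ and attained at a positive scale. In particular, mean dimension is a complete conjugacy invariant of transitive convex subshifts of finite type. We also treat convex subshifts over arbitrary countable groups, and we identify factors of the system induced on probability measures by a mixing subshift of finite type.
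\end{abstract}

\maketitle

\section{Introduction}

Let $(K,T)$ be an \emph{affine system}, i.e.\ $K$ is a nonempty compact convex metrizable subset of a real locally convex space and $T$ is an affine homeomorphism of $K$. The basic example is the \emph{cubical shift} $(([0,1]^D)^\Z,\sigma)$. More generally, a \emph{convex subshift} is a nonempty compact convex shift-invariant subset of $(\R^m)^\Z$. It is \emph{of finite type} if, for some $n$, it contains every sequence whose words of length $n$ all occur in it. Other examples come from dynamics: a homeomorphism $S$ of a compact metric space $X$ induces an affine system $(\MM(X),S_*)$ on the Borel probability measures.

Induced systems were studied by W.~Bauer and K.~Sigmund \cite{BS}, and by E.~Glasner and B.~Weiss \cite{GW}. Then D.~Burguet and R.~Shi \cite{BuS} proved that
$$h_{top}(S)>0\ \Leftrightarrow\ \mdim(S_*)>0\ \Leftrightarrow\ \mdim(S_*)=\infty .$$
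For a full shift $S$ they found large cubical shifts inside the powers of $S_*$. They also estimated the growth of $\mdim(S_*,\epsilon)$, the mean dimension at scale $\epsilon$, as $\epsilon$ decreases. These results measure the size of an affine system. Here we ask when the same measurements determine it up to conjugacy.

Mean dimension was introduced by M.~Gromov \cite{G} and developed by E.~Lindenstrauss and B.~Weiss \cite{LW} as a counterpart of entropy for infinite-dimensional systems. There is an extensive theory of embeddings into cubical shifts, parallel to Krieger's theorem: see \cite{L,GT} for minimal systems, and \cite{DL,M} for the obstructions which arise in general. To our knowledge, there has been no parallel to D.~Ornstein's isomorphism theorem \cite{O}, that is, no theorem deriving a conjugacy from the value of the mean dimension. Some structure has to be assumed, since even subshifts with specification cannot be classified by concrete invariants \cite{DKPS}. We show that convexity provides this structure.

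Recall that $\mdim(T)=\sup_{\epsilon>0}\mdim(T,\epsilon)$. We say that the mean dimension is \emph{attained} if this supremum is a maximum. A \emph{constant interior point} of a convex subshift is a constant sequence which is interior to it for the supremum norm.

\begin{theomain}
For an affine system $(K,T)$ and a real number $D\geq0$, the following are equivalent.
\begin{enumerate}
\item $D$ is an integer and $(K,T)$ is topologically conjugate to $(([0,1]^D)^\Z,\sigma)$.
\item $(K,T)$ has the specification property, and its mean dimension is equal to $D$ and is attained.
\item $D$ is an integer and $(K,T)$ is affinely conjugate to a convex subshift of $(\R^D)^\Z$ with the shadowing property and a constant interior point.
\end{enumerate}
\end{theomain}

No embedding into a shift is assumed in (2), and the integrality of the mean dimension is part of the conclusion. The word ``attained'' cannot be omitted (Section \ref{sec:ex}). In the finite type case, transitivity is the only hypothesis needed.

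\begin{cor}
Every topologically transitive convex subshift of finite type is conjugate to a cubical shift. Hence, for two such subshifts $K$ and $K'$,
$$(K,\sigma)\text{ is conjugate to }(K',\sigma)\ \Leftrightarrow\ \mdim(K,\sigma)=\mdim(K',\sigma).$$
\end{cor}

This may be compared with the theorem of N.~Friedman and D.~Ornstein that mixing Markov chains are Bernoulli \cite{FO}, and with B.~Kitchens' theorem that transitive group shifts are conjugate to full shifts \cite{Ki}. Without dynamics, a convex body of $\R^D$ is homeomorphic to a cube by radial projection. The infinite-dimensional version is due to O.-H.~Keller \cite{Ke}, and S.~Ageev \cite{A} gave an equivariant form of it. Radial projection does not work for subshifts, because the gauge of a sequence depends on its whole orbit and is discontinuous. We construct a substitute, which exists over every countable group. Convex subshifts over a group $G$ are defined as above, with finite subsets of $G$ in place of intervals.

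\begin{thm}\label{thm:group}
Let $G$ be a countable group and let $K\subset(\R^D)^G$ be a convex subshift with a constant interior point. Then $K$ is conjugate to $([0,1]^D)^G$ if and only if it has the shadowing property. This is the case whenever $K$ is of finite type.
\end{thm}

For instance, if $F\subset G$ is finite, the hard-core shift $\{x\in[0,1]^G: x_g+x_{hg}\leq1 \text{ for } g\in G,\ h\in F\}$ is conjugate to $[0,1]^G$.

We then return to induced systems. Let $X$ be a subshift on a finite alphabet, with $p(n)$ words of length $n$. For $f\in C(X,\R^D)$, the convex subshift
$$\MM_f(X)=\Big\{\Big(\int f\circ\sigma^k\,d\mu\Big)_{k\in\Z}:\ \mu\in\MM(X)\Big\}$$
is a factor of $(\MM(X),\sigma_*)$. We write $\MM_n(X)$ when $f$ lists the indicator functions of the cylinders of length $n$. Thus $\MM(X)$ is the inverse limit of the $\MM_n(X)$.

\begin{thm}\label{thm:induced}
Let $X$ be an infinite mixing subshift of finite type.
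\begin{enumerate}
\item If $X$ is defined by forbidden words of length $n$, then $\MM_n(X)$ is conjugate to $([0,1]^{p(n)-p(n-1)})^\Z$.
\item For every $D\geq1$ and every $f$ in an open dense subset of $C(X,\R^D)$, the factor $\MM_f(X)$ is conjugate to $([0,1]^D)^\Z$.
\end{enumerate}
\end{thm}

The proof of the Main Theorem trivializes a vector bundle over the circle. For actions of $\Z^k$ the corresponding bundle lives on a torus, and we do not know whether it can obstruct a topological conjugacy.

\subsection*{Organization of the paper}
Section \ref{sec:back} fixes the definitions. In Section \ref{sec:radial} we prove Theorem \ref{thm:group}. The conjugacy is an infinite composition of scalings whose factors vary more and more slowly along the group. Section \ref{sec:tools} compares the width of a convex set with the size of its coordinate projections. In Section \ref{sec:main} we use this comparison and Wiener's Tauberian theorem to reduce the Main Theorem to Theorem \ref{thm:group}. The Corollary and Theorem \ref{thm:induced} are proved in Section \ref{sec:sft}. The last section contains an example.

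\section{Background}\label{sec:back}

We write $|\cdot|$ for the maximum norm on $\R^N$ or $\C^N$, and $\|\cdot\|$ for the supremum norm on bounded sequences.

\subsection{Mean dimension}
For a compact metric space $(X,d)$, let $\dim_\epsilon(X,d)$ be the least dimension of a compact metrizable space $Y$ for which there is a continuous map $X\to Y$ with all fibers of diameter less than $\epsilon$. Lebesgue's covering lemma (see \cite{LW}) gives
\begin{equation}\label{leb}
\dim_\eta\big([0,\eta]^N\big)=N .
\end{equation}
For a homeomorphism $T$ of $X$ we put $d_n(x,y)=\max_{0\leq k<n}d(T^kx,T^ky)$ and
$$\mdim(T,\epsilon)=\lim_{n\to\infty}\frac{\dim_\epsilon(X,d_n)}{n},\qquad \mdim(T)=\sup_{\epsilon>0}\mdim(T,\epsilon).$$
The limit exists and is finite by subadditivity. By uniform continuity, both the mean dimension and the property that it is attained are conjugacy invariants. The shift on $([0,1]^D)^\Z$ has mean dimension $D$, and it is attained by \eqref{leb}.

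\subsection{Shadowing and specification}
An action of a countable group $G$ on $X$ has the \emph{shadowing property} if for every $\epsilon>0$ there are $\delta>0$ and a finite set $F\subset G$ with the following property. Whenever $d(hz_g,z_{hg})\leq\delta$ for all $g\in G$ and $h\in F$, there is $x\in X$ with $d(gx,z_g)\leq\epsilon$ for all $g$. We call $(z_g)$ a \emph{pseudo-orbit} and say that $x$ \emph{traces} it. For $G=\Z$ one may take $F=\{1\}$. The group acts on $(\R^D)^G$ by $(gx)_h=x_{hg}$. The cubical shift has shadowing: take for $x_g$ the coordinate of $z_g$ at the identity.

A homeomorphism $T$ has the \emph{specification property} if for every $\epsilon>0$ there is $M$ with the following property. For any intervals $J_i\subset\Z$ at mutual distances at least $M$ and any points $x_i$, there is $x$ with $d(T^kx,T^kx_i)\leq\epsilon$ for all $i$ and $k\in J_i$. We do not ask $x$ to be periodic. Specification passes to finite products and to factors.

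\subsection{Affine systems}\label{sec:affine}
An affine system $(K,T)$ has a fixed point by the Markov--Kakutani theorem, and we take it as the origin. We put
$$C=K-K,\qquad V=\bigcup_{b>0}bC .$$
Then $T$ extends to a linear bijection of $V$, and each $(bC,T)$ is an affine system. An \emph{observable} is a continuous linear map $\psi$ from the ambient space to some $\R^m$. Choose real observables $\xi_j$ which separate the points of $K$ and satisfy $|\xi_j|\leq1$ on $K$. We use the distance
$$d(u,v)=\sum_{j\geq1}2^{-j}|\xi_j(u-v)|,$$
which comes from a norm on $V$ and induces the topology of each $bC$.

If a convex subshift of $(\R^D)^\Z$ contains a ball of radius $\delta$ for $\|\cdot\|$, then it has a constant interior point. Indeed the centers of such balls form a compact convex invariant set, which contains a fixed point.

For induced systems, results related to the next lemma can be found in \cite{Ko,SZC}.

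\begin{lem}\label{lem:spec}
An affine system has shadowing if and only if it has specification. In this case each $bC$ has shadowing.
\end{lem}

\begin{proof}
Assume shadowing, and let $J_i$, $x_i$ be as in the definition of specification. Let $y_k$ be equal to $x_i$ on $J_i$, move at constant speed from one $x_i$ to the next in the gaps, and be constant on any remaining half-line. Then $z_k=T^ky_k$ satisfies $d(Tz_k,z_{k+1})\leq\diam(K)/M$. So this sequence is traced if $M$ is large.

Assume specification, with gap $M$ for the precision $\epsilon$. Fix $n>M$ with $M\diam(K)/n\leq\epsilon$. If $\delta$ is small, every piece of length $n$ of a $\delta$-pseudo-orbit $(z_k)$ is $\epsilon$-close to a true orbit. So for $0\leq j<n$ there is $y_j$ with $d(T^ky_j,z_k)\leq2\epsilon$ whenever $k\in[j,j+n-M]+n\Z$. Each $k$ is left out for fewer than $M$ values of $j$. By convexity of the norm, the average of the $y_j$ traces $(z_k)$ within $3\epsilon$.

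Finally, $bC$ is a factor of $K\times K$, so it inherits specification.
\end{proof}

\section{A direct proof for convex subshifts with interior}\label{sec:radial}

In this section $G$ is a countable group and $D\geq1$. We fix a right-invariant metric $\ell$ on $G$ with finite balls. Let $\VV$ be the space of bounded elements of $(\R^D)^G$, and $B$ its closed unit ball. For $t:G\to\R$ we write $e^tx=(e^{t_g}x_g)_g$. For a function $\rho$ on $\VV$ we write $\rho_g(x)=\rho(gx)$.

A map defined on $\VV$ is called \emph{continuous} if it is continuous on every ball for the product topologies, and \emph{homogeneous} if it commutes with multiplication by positive constants. Let $\HH$ be the group of equivariant homogeneous bijections $H$ of $\VV$ such that $H$ and $H^{-1}$ are continuous. Since $B$ is compact, the ratio $\|Hx\|/\|x\|$ is bounded above and away from zero for each $H\in\HH$.

A \emph{gauge} is a homogeneous function $N$ on $\VV$ with $c\|x\|\leq N(x)\leq c^{-1}\|x\|$ for some $c>0$. We put
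$$\dist(N,N')=\sup_{x\neq0}\big|\log N(x)-\log N'(x)\big| .$$
A gauge is \emph{of finite type} if $N=\sup_g\rho_g$, where $\rho\geq0$ is a homogeneous Lipschitz function of finitely many coordinates. It is \emph{local} if it is a limit for $\dist$ of gauges of finite type. Gauges need not be convex.

\begin{thm}\label{thm:radial}
For every local gauge $N$ there is $H\in\HH$ with $\|Hx\|=N(x)$ for all $x\in\VV$.
\end{thm}

We first deduce Theorem \ref{thm:group}.

\begin{proof}[Proof of Theorem \ref{thm:group}]
Shadowing is necessary, since the cubical shift has it. For the converse, translate $K$ so that $\delta B\subset K$ for some $\delta>0$, and let $N$ be the Minkowski functional of $K$. For a finite set $F\subset G$ containing the identity, let $\rho$ be the Minkowski functional of the projection $K|_F$. Then $N_F=\sup_g\rho_g$ is a gauge of finite type, and $N_F\leq N$. If $K$ is of finite type, then $N_F=N$ for large $F$.

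Suppose that $K$ has shadowing, and let $\epsilon>0$. If $N_F(x)\leq1$, there are points $z_g\in K$ which agree with $gx$ on $F$. When $F$ is large enough, independently of $x$, they form a pseudo-orbit traced by some $y\in K$ with $\|x-y\|\leq\epsilon\delta$. Hence $x\in(1+\epsilon)K$, and so $N\leq(1+\epsilon)N_F$.

In both cases $N$ is local. The map given by Theorem \ref{thm:radial} conjugates $K=\{N\leq1\}$ to $B=([-1,1]^D)^G$.
\end{proof}

The proof of Theorem \ref{thm:radial} uses two lemmas.

\begin{lem}\label{lem:H}
Let $H\in\HH$.
\begin{enumerate}
\item If $N$ is a local gauge, so is $N\circ H$.
\item For every $\Delta>0$ there is $\kappa>0$ such that
$$\|H(e^tx)-e^tH(x)\|\leq\Delta\|x\|$$
for all $x\in\VV$ and all $\kappa$-Lipschitz functions $t:G\to[-\Delta,\Delta]$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We may assume that $N=\sup_g\rho_g$ is of finite type. Then $N\circ H=\sup_g\varphi_g$, where $\varphi=\rho\circ H$ is homogeneous and continuous. It is enough to approximate $\varphi$ uniformly on $B$ by nonnegative homogeneous Lipschitz functions of finitely many coordinates. To do so, first set the coordinates outside a large finite set equal to zero. Then approximate the resulting function on the unit sphere of a finite-dimensional space, and extend by homogeneity.

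(2) By equivariance and homogeneity, it suffices to bound the coordinate at the identity $1\in G$ when $x\in B$. This coordinate is
$$e^{t_1}\big(H(e^{t-t_1}x)_1-H(x)_1\big).$$
The point $e^{t-t_1}x$ lies in $e^{2\Delta}B$. As $\kappa\to0$, it becomes close to $x$ in the product topology, uniformly in $x$ and $t$. We conclude by uniform continuity.
\end{proof}

The next lemma brings two gauges closer by a fixed factor, using a scaling which varies as slowly as we wish.

\begin{lem}\label{lem:step}
Let $\Delta,\kappa>0$, and let $N,N'$ be local gauges with $\dist(N,N')\leq\Delta$. There is $\Phi\in\HH$ of the form $\Phi(x)=e^{t(x)}x$, where each $t(x):G\to[-\Delta,\Delta]$ is $\kappa$-Lipschitz, such that
$$\dist(N\circ\Phi,N')\leq\tfrac9{10}\Delta .$$
\end{lem}

\begin{proof}
It suffices to treat gauges of finite type, and to obtain for them $\|t(x)\|\leq\Delta/2$ and $\dist(N\circ\Phi,N')\leq\frac45\Delta$. The general case follows by approximating $N$ and $N'$ within $\Delta/100$.

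Write $N=\sup_g\rho_g$ and $N'=\sup_g\rho'_g$, where $\rho,\rho'$ depend on the coordinates in a finite set $F$ containing the identity. For small $c>0$, replacing $\rho(x)$ by $\max(\rho(x),c\max_{h\in F}|x_h|)$ does not change $N$. So we may assume that $\rho(x)$ and $\rho'(x)$ are at least $c\max_{h\in F}|x_h|$. Put $\epsilon=\Delta/120$. Since $\rho$ is Lipschitz and homogeneous, there is $0<\alpha\leq\kappa$ such that every $\alpha$-Lipschitz function $t$ satisfies
\begin{equation}\label{slow}
e^{t_g-\epsilon}\rho_g(x)\leq\rho_g(e^tx)\leq e^{t_g+\epsilon}\rho_g(x)
\end{equation}
for all $g$ and $x$, and likewise for $\rho'$.

\smallskip
\emph{Definition of $\Phi$.} Let $\beta=\alpha\epsilon/(2\Delta+3\epsilon)$. For $x\neq0$ we put
$$A_g(x)=\max_{h\in G}e^{-\alpha\ell(g,h)}\rho_h(x),\qquad A'_g(x)=\max_{h\in G}e^{-\beta\ell(g,h)}\rho'_h(x),$$
$$s_g(x)=\big[\log A_g(x)-\log A'_g(x)\big],$$
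where $[u]$ denotes the point of $[-\Delta,\Delta]$ nearest to $u$. The functions $A_g,A'_g$ are positive and continuous. They are Lipschitz for $\|\cdot\|$ uniformly in $g$, and they are at least $c|x_g|$. As functions of $g$, both $\log A_g(x)$ and $\log A'_g(x)$ are $\alpha$-Lipschitz, so $s_g(x)$ is $2\alpha$-Lipschitz.

Consider the vector field $\Xi(x)=(-s_g(x)x_g)_g$, with $\Xi(0)=0$. It is equivariant, homogeneous and continuous. It is also Lipschitz for $\|\cdot\|$. Indeed, if $0<|y_g|\leq|x_g|$, then
$$|\Xi(x)_g-\Xi(y)_g|\leq\Delta|x_g-y_g|+|y_g|\,|s_g(x)-s_g(y)| .$$
The last term is bounded by a constant times $\|x-y\|$, because $A_g$ and $A'_g$ are at least $c|y_g|$ at both points. The case $y_g=0$ is clear. Hence $\Xi$ generates a complete flow on $\VV$, which is equivariant and homogeneous by uniqueness of solutions. The Picard iterates are continuous by dominated convergence, and they converge uniformly on balls. So the maps of the flow belong to $\HH$. Let $\Phi$ be the map at time $1/2$.

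For $0\leq\tau\leq1/2$, the trajectory of $x\neq0$ is
$$x(\tau)=e^{t(\tau)}x,\qquad t(\tau)=-\int_0^\tau s(x(\tau'))\,d\tau' .$$
Thus $t(\tau)$ is $\alpha$-Lipschitz and $\|t(\tau)\|\leq\tau\Delta$. By \eqref{slow} we get $\|s(x(\tau))-s(x)\|\leq2\tau\Delta+2\epsilon$. Integrating, and using \eqref{slow} again, we obtain
\begin{equation}\label{euler}
\Big|\log\rho_g(\Phi x)-\log\rho_g(x)+\tfrac12s_g(x)\Big|\leq\frac\Delta4+2\epsilon
\end{equation}
whenever $\rho_g(x)>0$. If $\rho_g(x)=0$, then $\rho_g(\Phi x)=0$.

Now fix $x$ with $N'(x)=1$, so that $\log\rho_g(x)\leq\Delta$ for all $g$. We have to show that $|\log N(\Phi x)|\leq\frac45\Delta$. The function $\chi(u)=u-[u]/2$ is increasing and $1$-Lipschitz, and $\chi(\pm\Delta)=\pm\Delta/2$.

\smallskip
\emph{Upper bound.} We have $A_g(x)\geq\rho_g(x)$ and $A'_g(x)\leq1$, so $s_g(x)\geq[\log\rho_g(x)]$. By \eqref{euler},
$$\log\rho_g(\Phi x)\leq\chi(\log\rho_g(x))+\frac\Delta4+2\epsilon\leq\frac{3\Delta}4+2\epsilon\leq\frac45\Delta .$$

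\emph{Lower bound.} Choose $k\in G$ with $\rho'_k(x)\geq e^{-\epsilon}$, and put $\tilde x_h=e^{-\alpha\ell(k,h)}x_h$. By \eqref{slow},
$$e^{\epsilon}A_k(x)\geq N(\tilde x)\geq e^{-\Delta}N'(\tilde x)\geq e^{-\Delta-2\epsilon}.$$
Let $g$ realize the maximum in the definition of $A_k(x)$. Then
$$\log\rho_g(x)\geq-\Delta-3\epsilon,\qquad \alpha\ell(k,g)\leq2\Delta+3\epsilon,\qquad A_g(x)\leq e^{\alpha\ell(k,g)}A_k(x)=\rho_g(x).$$
By the choice of $\beta$, we also have $A'_g(x)\geq e^{-\beta\ell(k,g)}\rho'_k(x)\geq e^{-2\epsilon}$. Therefore $s_g(x)\leq[\log\rho_g(x)]+2\epsilon$, and \eqref{euler} gives
\[
\log\rho_g(\Phi x)\geq\chi(\log\rho_g(x))-\frac\Delta4-3\epsilon\geq-\frac{3\Delta}4-6\epsilon=-\frac45\Delta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:radial}]
Choose $\Delta_0>\dist(\|\cdot\|,N)$ and put $\Delta_n=(9/10)^n\Delta_0$. We construct $H_n\in\HH$ with $\dist(\|H_n(\cdot)\|,N)\leq\Delta_n$, starting from the identity. Given $H_n$, let $\kappa_n$ be given by Lemma \ref{lem:H}(2) for $H_n$ and $\Delta_n$. The gauge $\|H_n(\cdot)\|$ is local by Lemma \ref{lem:H}(1). Lemma \ref{lem:step}, applied to this gauge and $N$ with the constants $\Delta_n,\kappa_n$, provides a map $\Phi_n$. We set $H_{n+1}=H_n\circ\Phi_n$.

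The ratios $\|H_nx\|/\|x\|$ are bounded above and away from zero, uniformly in $n$. By the choice of $\kappa_n$,
$$\|H_{n+1}x-H_nx\|\leq\Delta_n\|x\|+(e^{\Delta_n}-1)\|H_nx\| .$$
Since $H_{n+1}^{-1}=\Phi_n^{-1}\circ H_n^{-1}$, we also have
$$\|H_{n+1}^{-1}x-H_n^{-1}x\|\leq(e^{\Delta_n}-1)\|H_n^{-1}x\| .$$
So $H_n$ and $H_n^{-1}$ converge uniformly on balls. Their limits are continuous, equivariant, homogeneous and inverse to each other. The limit $H$ of $H_n$ satisfies $\|Hx\|=N(x)$.
\end{proof}

\section{Tools for the general case}\label{sec:tools}

\subsection{Cubes in convex sets}
We will find cubes by prescribing signs.

\begin{lem}\label{lem:cube}
Let $I$ be countable, $A\subset\R^I$ compact and convex, $\xi\in\R^I$ and $\eta>0$. Suppose that for every $q\in\{\pm1\}^I$ there is $x\in A$ with $q_i(x_i-\xi_i)\geq\eta$ for all $i$. Then $A\supset\xi+[-\eta,\eta]^I$.
\end{lem}

\begin{proof}
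For finitely supported $a$, the maximum of $\sum_ia_i(x_i-\xi_i)$ over $A$ is at least $\eta\sum_i|a_i|$. So no continuous linear functional separates a point of the cube from $A$.
\end{proof}

Let $A\subset\R^N$ be nonempty, compact and convex. A set $S$ of coordinates is \emph{$\eta$-shattered} by $A$ if the projection $\pi_SA$ contains a translate of $[0,\eta]^S$. We let $\vc_\eta(A)$ be the largest cardinality of such a set. Shattered sets play here the role of the independence sets of \cite{GW,KL}.

In the next proof, the volume estimate is of a known type (see \cite{RV} and the references there), and the random grid is taken from the comparison of mean dimension with metric mean dimension in \cite{LW}.

\begin{lem}\label{lem:vc}
For all $R,\epsilon,\gamma>0$ there is $0<\eta\leq1$ such that, for every $N\geq 1$ and every nonempty compact convex set $A\subset[-R,R]^N$,
$$\dim_\epsilon(A)\leq\vc_\eta(A)+\gamma N\qquad\text{and}\qquad\vc_\epsilon(A-A)\leq\vc_\eta(A)+\gamma N .$$
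\end{lem}

\begin{proof}
We may assume $\epsilon\leq1\leq R$. Choose $\eta\leq1$ with $4R\eta^\gamma<\epsilon/4$. For a coordinate $i$, let $A^+=A\cap(A-\eta e_i)$, and let $A^-$ be the projection of $A$ which forgets this coordinate. Integration along the lines parallel to $e_i$ gives
$$\vol(A)\leq\vol(A^+)+\eta\vol(A^-).$$
Applying this to each coordinate in turn, we get $\vol(A)\leq\sum_S\eta^{N-\sharp S}\vol(A_S)$. Here $A_S\subset[-R,R]^S$ is obtained by the first operation for $i\in S$ and by the second for $i\notin S$, and the point $\R^0$ has volume $1$. By induction on the operations, $A_S+[0,\eta]^S\subset\pi_SA$. So only $\eta$-shattered sets contribute to the sum, and
$$\vol(A)\leq(4R)^N\eta^{N-\vc_\eta(A)} .$$
Call $S$ \emph{large} if $\sharp S>\vc_\eta(A)+\gamma N$. The last inequality, applied to $\pi_SA$, shows that
\begin{equation}\label{vol}
\vol(\pi_SA)<(\epsilon/4)^N\quad\text{for every large }S .
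\end{equation}

The Rogers--Shephard inequality \cite{RS} states that $\vol(A'-A')\leq\binom{2k}{k}\vol(A')$ for compact convex $A'\subset\R^k$. By \eqref{vol}, $\vol(\pi_S(A-A))<\epsilon^N\leq\epsilon^{\sharp S}$ when $S$ is large. So no large set is $\epsilon$-shattered by $A-A$, which is the second assertion.

For the first, choose $\xi$ uniformly at random in $[0,\epsilon/2)^N$, and put $\Gamma_i=\xi_i+\frac\epsilon2\Z$. For large $S$, the expected number of points of $\prod_{i\in S}\Gamma_i$ in $\pi_SA$ is $(2/\epsilon)^{\sharp S}\vol(\pi_SA)<2^{-N}$. Hence we can fix $\xi$ such that $\{i:x_i\in\Gamma_i\}$ is not large for any $x\in A$. By compactness, this remains true when each $\Gamma_i$ is replaced by its open $\zeta$-neighborhood $U_i$, for some $0<\zeta<\epsilon/4$.

Let $f_i:\R\to\R$ be continuous, strictly increasing on $U_i$, and equal to an integer constant on each component of $\R\setminus U_i$. The product of the $f_i$ has fibers of diameter less than $\epsilon$. It maps $A$ into a cubical complex of dimension at most $\vc_\eta(A)+\gamma N$.
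\end{proof}

\subsection{A lower bound for the mean dimension}
Let $(K,T)$ be an affine system. For an observable $\psi$ with values in $\R^m$ and a set $Y\subset V$, we put
$$Y^\psi_n=\big\{(\psi(T^kv))_{0\leq k<n}:\ v\in Y\big\}\subset\R^{mn}.$$
As in \cite{BuS}, we combine a multi-affine map with Lebesgue's lemma.

\begin{lem}\label{lem:lower}
For every observable $\psi$ and every $\eta>0$,
$$\limsup_{n\to\infty}\frac{\vc_\eta(C^\psi_n)}{n}\leq\mdim(T).$$
\end{lem}

\begin{proof}
Let $\gamma>0$. By Lemma \ref{lem:vc} there is $\eta'>0$ with $\vc_\eta(C^\psi_n)\leq\vc_{\eta'}(K^\psi_n)+\gamma mn$ for all $n$. Let $S$ be $\eta'$-shattered by $K_n^\psi$, so that the image of the natural affine map $K\to\R^S$ contains a cube of side $\eta'$. Choose a preimage in $K$ of each vertex, and extend this choice to a map on the cube which is affine in each variable. This is a continuous section of $K\to\R^S$ over the cube.

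Choose $\epsilon>0$ such that $d(y,y')<\epsilon$ implies $|\psi(y)-\psi(y')|\leq\eta'/2$ on $K$. By \eqref{leb}, $\dim_\epsilon(K,d_n)\geq\sharp S$. So the upper limit is at most $\mdim(T,\epsilon)+\gamma m$, and $\gamma$ is arbitrary.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

The essential step is to identify the vector space $V$.

\begin{prop}\label{prop:linear}
Let $(K,T)$ be an affine system with shadowing whose mean dimension is attained. Then there are an integer $r\geq0$ and an equivariant linear bijection from $V$ onto $\ell^\infty(\Z,\R^r)$ which is continuous on $K$ for the product topology and maps $C$ onto a set containing a ball centered at $0$.
\end{prop}

Let us first see how it gives the Main Theorem.

\begin{proof}[Proof of the Main Theorem]
The implication (1)$\Rightarrow$(2) follows from Section \ref{sec:back}, and (3)$\Rightarrow$(1) is Theorem \ref{thm:group}.

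Assume (2), with $\mdim(T,\epsilon_0)=D$. By Lemma \ref{lem:spec} and Proposition \ref{prop:linear}, we may suppose that $K$ is a convex subshift of $(\R^r)^\Z$ with shadowing, and that $K-K$ contains a ball. If $r=0$, then $K$ is a point and (3) holds. Let $r\geq1$. Lemma \ref{lem:lower}, applied to the observable $x\mapsto x_0$, gives $D\geq r$.

Let $A_n\subset\R^{rn}$ be the projection of $K$ to the coordinates in $[0,n)$. There are $j$ and $\epsilon_1>0$ such that $d(x,x')\leq\epsilon_0/2$ whenever $x,x'\in K$ satisfy $|x_k-x'_k|\leq\epsilon_1$ for $|k|\leq j$. Thus $\dim_{\epsilon_0}(K,d_n)\leq\dim_{\epsilon_1}(A_{n+2j})$. The sequence $\dim_{\epsilon_1}(A_n)$ is subadditive, so for \emph{every} $n$ we have
$$rn\geq\dim_{\epsilon_1}(A_n)\geq Dn\geq rn .$$
In particular $D=r$.

We claim that $A_n$ contains a cell of the cubical grid of mesh $\epsilon_1/3$ in $\R^{rn}$. Otherwise every cell has an interior point outside $A_n$. Radial projection from these points maps $A_n$ continuously into the skeleton of dimension $rn-1$, with fibers of diameter at most $2\epsilon_1/3$. This contradicts $\dim_{\epsilon_1}(A_n)=rn$.

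Hence the projection of $K$ to each finite interval contains a ball of radius $\epsilon_1/6$. By compactness, so does $K$ itself. By Section \ref{sec:affine}, $K$ has a constant interior point, and (3) holds.
\end{proof}

It remains to prove Proposition \ref{prop:linear}. Fix $\epsilon_0$ with $\mdim(T,\epsilon_0)=\mdim(T)$. Let $\psi$ be a large multiple of $(\xi_1,\dots,\xi_m)$, with $m$ large, so that
\begin{equation}\label{psi}
\forall y,y'\in K,\qquad|\psi(y)-\psi(y')|\leq1\ \Rightarrow\ d(y,y')\leq\epsilon_0/2 .
\end{equation}
For $v\in V$ we put $\Psi v=(\psi(T^kv))_{k\in\Z}$.

The next lemma says that $C$ is not thin in any direction. A thin direction, repeated periodically in time, would contribute to $\mdim(T)$ but not to $\mdim(T,\epsilon_0)$.

\begin{lem}\label{lem:thin}
Every $v\in V$ with $\|\Psi v\|\leq1$ belongs to $20\,C$.
\end{lem}

\begin{proof}
Suppose not. By the Hahn--Banach theorem there is a real observable $\phi$ with $\phi(v)=1$ and $|\phi|\leq1/20$ on $C$. Choose $b$ with $v\in bC$, and consider the compact convex set
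$$U=\{u\in bC:\ \|\Psi u\|\leq2\}.$$
For an even integer $L$ and $q\in\{\pm1\}^\Z$, define
$$z_k=q_j\Big(1-\frac{2|k-jL|}{L}\Big)T^{k-jL}v\qquad\text{for }|k-jL|\leq L/2 .$$
This is a pseudo-orbit in $bC$, with errors $O(1/L)$ uniformly in $q$. It satisfies $|\psi(z_k)|\leq1$ and $\phi(z_{jL})=q_j$. Since $bC$ has shadowing, we can fix $L$ such that for every $q$ there is $u\in U$ with $q_j\phi(T^{jL}u)\geq1/2$ for all $j$. By Lemma \ref{lem:cube},
\begin{equation}\label{onto}
\big\{(\phi(T^{jL}u))_{j\in\Z}:\ u\in U\big\}\supset[-\tfrac12,\tfrac12]^\Z .
\end{equation}
Let
$$Y=\{u\in(1+b)C:\ \phi(T^{jL}u)=0\text{ for all }j\in\Z\}.$$
This set is compact and convex.

For $y\in K$ we have $|\phi(T^{jL}y)|\leq1/20$. By \eqref{onto} there is $u\in U$ with $y-u/10\in Y$, and so $\Psi y$ lies within $1/5$ of $\Psi(Y)$. As $Y_n^\psi$ is convex, a partition of unity gives a continuous map $K\to Y^\psi_n$ which is within $1/4$ of $y\mapsto(\psi(T^ky))_{0\leq k<n}$. By \eqref{psi}, it follows that $\dim_{\epsilon_0}(K,d_n)\leq\dim_{1/2}(Y^\psi_n)$. Lemma \ref{lem:vc} now provides $0<\eta\leq1$ such that, for all $n$,
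\begin{equation}\label{upper}
\dim_{\epsilon_0}(K,d_n)\leq\vc_\eta(Y^\psi_n)+\frac n{2L}.
\end{equation}

Let $S$ be $\eta$-shattered by $Y^\psi_n$, and consider the points $y+\frac\eta8u$ with $y\in Y$ and $u\in U$. They lie in $(1+2b)C$, and the second term changes $\Psi y$ by at most $\eta/4$. By choosing $y$, we can prescribe the signs of the coordinates in $S$, relative to the center of the cube, with margin $\eta/4$. By choosing $u$, we can independently prescribe the signs of $\phi\circ T^{jL}$ with margin $\eta/16$. Lemma \ref{lem:cube} then gives, with $\eta'=\eta/(8+16b)$,
$$\vc_{\eta'}\big(C^{(\psi,\phi)}_n\big)\geq\vc_\eta(Y^\psi_n)+\frac nL .$$
Together with \eqref{upper} and Lemma \ref{lem:lower}, this yields
$$\mdim(T)\geq\mdim(T,\epsilon_0)+\frac1{2L},$$
a contradiction.
\end{proof}

Since $20\,C$ contains no line, $\Psi$ is injective on $V$. Let $W=\Psi(V)$ and $W_\C=W+iW$. The unit ball of $W$ is the intersection of $20\,\Psi(C)$ with the unit ball of $\ell^\infty(\Z,\R^m)$, so it is compact in the product topology. Hence $W$ and $W_\C$ are closed under bounded pointwise limits. For $\theta\in\R/2\pi\Z$ we put
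$$W_\theta=\{w\in\C^m:\ (e^{ik\theta}w)_k\in W_\C\}.$$

\begin{lem}\label{lem:bundle}
The spaces $W_\theta$ have a constant dimension $r$ and depend continuously on $\theta$.
\end{lem}

\begin{proof}
The set $\{(\theta,w):w\in W_\theta\}$ is closed. So it suffices to show that, given $w\in W_\theta$ and $\eta>0$, the space $W_{\theta'}$ contains a vector within $\eta$ of $w$ for all $\theta'$ near $\theta$.

Let $u\in bC$, and let $\lambda\in[-1,1]^\Z$ have small increments. Then $(\lambda_kT^ku)_k$ is a pseudo-orbit in $bC$. By shadowing, the distance from $(\lambda_k\psi(T^ku))_k$ to $W$ tends to zero with $\sup_k|\lambda_{k+1}-\lambda_k|$. We apply this to the real and imaginary parts of $(e^{ik\theta}w)_k$ and of $(e^{ik(\theta'-\theta)})_k$. For $\theta'$ near $\theta$, we obtain $x\in W_\C$ with $|x_k-e^{ik\theta'}w|\leq\eta$ for all $k$. Any pointwise limit point of the averages $\frac1n\sum_{j=0}^{n-1}e^{-ij\theta'}\sigma^jx$ belongs to $W_\C$ and has the form $(e^{ik\theta'}w')_k$, with $|w'-w|\leq\eta$.
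\end{proof}

We also need the following form of Wiener's Tauberian theorem, whose standard proof we include.

\begin{lem}\label{lem:wiener}
Let $W'\neq\{0\}$ be a shift-invariant subspace of $\ell^\infty(\Z,\C^m)$ which is closed under bounded pointwise limits. Then $W'$ contains a sequence $(e^{ik\theta}w)_k$ with $w\neq0$.
\end{lem}

\begin{proof}
Let $\mathcal A$ be the convolution algebra $\ell^1(\Z,\C)$. By the Krein--\v Smulian theorem, $W'$ is weak-$*$ closed in the dual of $\mathcal A^m$. So it is the annihilator of a proper submodule $M\subset\mathcal A^m$. The nonzero finitely generated module $\mathcal A^m/M$ has a simple quotient $\mathcal A/\mathfrak m$. The maximal ideal $\mathfrak m$ is the kernel of a character $a\mapsto\sum_ka_ke^{ik\theta}$. The resulting map $\mathcal A^m\to\C$ is therefore $a\mapsto\sum_ke^{ik\theta}a_k\cdot w$ for some $w\neq0$, and it vanishes on $M$.
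\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:linear}]
We have $W_{-\theta}=\overline{W_\theta}$, so $W_0$ and $W_\pi$ have real bases. Choose a continuous basis of $W_\theta$ for $\theta\in[0,\pi]$. As $GL_r(\C)$ is path-connected, we can arrange that it is real at both endpoints. Let $Q(\theta)$ be the conjugate transpose of the matrix whose columns are this basis, and put $Q(-\theta)=\overline{Q(\theta)}$. Then $Q$ is continuous on the circle, has real Fourier coefficients, and maps $W_\theta$ bijectively onto $\C^r$. The last property also holds for a Fej\'er mean $\sum_jP_je^{ij\theta}$ of $Q$ of high order. The matrices $P_j$ are real, and only finitely many are nonzero. Define
$$P:W\to\ell^\infty(\Z,\R^r),\qquad(Px)_k=\sum_jP_jx_{k+j}.$$

The kernel of $P$ in $W_\C$ contains no nonzero sequence $(e^{ik\theta}w)_k$, so it is trivial by Lemma \ref{lem:wiener}. Moreover $\|Px\|\geq c\|x\|$ on $W$ for some $c>0$. Otherwise, after shifting, we would have $x^n\in W$ with $\|x^n\|=1$, $|x^n_0|\geq1/2$ and $\|Px^n\|\to0$. A pointwise limit point would be a nonzero element of the kernel.

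Every periodic sequence is a finite sum of exponentials, so $P(W)$ contains all real periodic sequences. Every bounded sequence is a bounded pointwise limit of periodic ones. The lower bound on $P$ and the compactness of the balls of $W$ then show that $P$ is onto.

Thus $P\circ\Psi$ is an equivariant linear bijection, continuous on $K$. By Lemma \ref{lem:thin}, the image of $C$ contains the ball of radius $c/20$.
\end{proof}

\section{Subshifts of finite type and induced systems}\label{sec:sft}

For subshifts of finite type, the linear model can be found algebraically. The use of the Smith normal form below is standard in linear systems theory \cite{W}.

\begin{proof}[Proof of the Corollary]
Let $K\subset(\R^m)^\Z$ be a transitive convex subshift of finite type, defined by the convex set $A$ of its words of length $n\geq2$. After a translation, $K$ contains the zero sequence. The affine hull of $A$ is then a linear space $E$.

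We first find a constant word in the interior of $A$ relative to $E$. Let $A$ contain the ball of $E$ with center $a$ and radius $2\delta$, and let $0<\epsilon<\delta$. By transitivity there are $x\in K$ and $j\geq1$ such that the words of $x$ at the positions $0$ and $j$ are both within $\epsilon$ of $a$. Let $w$ be the average of the words of $x$ at the positions $0,\dots,j-1$. Then $A$ contains the ball of $E$ with center $w$ and radius $\delta/j$. Moreover, consecutive letters of $w$ differ by at most $2\epsilon/j$. By linear algebra, $w$ lies within $c\epsilon/j$ of a constant word in $E$, where $c$ depends only on $E$. For $\epsilon<\delta/c$, this word is interior to $A$. We translate so that it is the zero word; this does not change $E$.

Let $U$ be the space of all sequences whose words of length $n$ lie in $E$. Then $K\subset U$, and $K$ contains every element of $U$ of small enough norm. The space $U$ is the kernel of a matrix over the principal ideal domain $\R[\sigma,\sigma^{-1}]$. By the Smith normal form, there is an invertible matrix $P$ over this ring such that
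$$P(U)=U_0\times(\R^D)^\Z ,$$
where $U_0$ is a finite product of kernels of nonzero Laurent polynomials in $\sigma$. In particular $U_0$ is finite-dimensional.

The projection $K_0$ of $P(K)$ to $U_0$ is a transitive system containing $0$. It spans a finite-dimensional space of bounded sequences, on which $\|\cdot\|$ is a continuous invariant function. Hence $K_0=\{0\}$ and $P(K)=\{0\}\times K'$. Since $P$ and $P^{-1}$ have finite range, $K'\subset(\R^D)^\Z$ is a convex subshift of finite type with $0$ as an interior point. By Theorem \ref{thm:group}, $K$ is conjugate to $([0,1]^D)^\Z$. In particular $D=\mdim(K,\sigma)$, and the last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:induced}]
The system $(\MM(X),\sigma_*)$ has specification, because $X$ has it \cite{BS}. So all its factors have specification and are transitive.

(1) Consider a sequence of probability vectors on the words of length $n$ of $X$, in which any two consecutive vectors have the same marginal on their overlap. It is the sequence of marginals of a Markov measure, in general not stationary, which is supported on $X$. So $\MM_n(X)$ is of finite type. By the Corollary it is conjugate to a cubical shift $([0,1]^r)^\Z$, and $r$ is the dimension of its set of fixed points. These fixed points are the nonnegative circulations of total mass $1$ on a strongly connected graph with $p(n-1)$ vertices and $p(n)$ edges. Hence $r=p(n)-p(n-1)$.

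(2) Let $\mathcal O$ be the set of $f$ for which $\MM_f(X)$ contains a ball. It is open by Lemma \ref{lem:cube}. For $f\in\mathcal O$, the subshift $\MM_f(X)$ has a constant interior point and has shadowing by Lemma \ref{lem:spec}. So Theorem \ref{thm:group} applies to it. It remains to approximate any locally constant $f$ by elements of $\mathcal O$.

Since $X$ has positive entropy, we can choose $n$ as large as we wish with $r=p(n)-p(n-1)\geq2D$. The proof of the Corollary identifies $\MM_n(X)$, by affine maps of finite range, with a convex subshift $K'\subset(\R^r)^\Z$ containing a ball. Let $x\in K'$ be the image of $\mu$. Then $x_0=\int f'\,d\mu$ for some locally constant $f':X\to\R^r$. For large $n$ we also have $\int f\,d\mu=a+\sum_jP_jx_j$, a finite sum with real $D\times r$ matrices $P_j$. For a real $D\times r$ matrix $Z$, put
$$Q_Z(\theta)=Z+\sum_jP_je^{ij\theta}.$$
Given $\theta$ and $w\in\C^D\setminus\{0\}$, the equation $w^*Q_Z(\theta)=0$ imposes at least $r$ independent real conditions on $Z$. The pairs $(e^{i\theta},\C w)$ form a real algebraic family of dimension $2D-1<r$. So there are arbitrarily small $Z$ such that $Q_Z(\theta)$ is onto for every $\theta$. The right inverse $Q_Z^*(Q_ZQ_Z^*)^{-1}$ is then smooth, so its Fourier coefficients, which are real, are summable. The convolution operator with symbol $Q_Z$ therefore has a bounded right inverse on bounded sequences, and maps $K'$ onto a set containing a ball. This means that $f+Zf'\in\mathcal O$.
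\end{proof}

\section{An example whose mean dimension is not attained}\label{sec:ex}

Let $\theta/\pi$ be irrational and let
$$K=\big\{(x_{k+1}-2\cos\theta\;x_k+x_{k-1})_{k\in\Z}:\ x\in[-1,1]^\Z\big\}.$$
This convex subshift of $\R^\Z$ is a factor of a cubical shift, so it has specification. The factor map is injective on periodic sequences. Hence the set of points of period $n$ in $K$ has dimension $n$, exactly as in $[0,1]^\Z$.

Yet $K$ is not conjugate to a cubical shift. Otherwise, by assertion (3) of the Main Theorem, the span of $K$ would be equivariantly isomorphic to $\ell^\infty(\Z,\R^D)$ for some $D\geq1$. Its complexification would then contain an eigenvector of $\sigma$ with eigenvalue $e^{i\theta}$. But the equation
$$x_{k+1}-2\cos\theta\;x_k+x_{k-1}=e^{ik\theta}$$
has no bounded solution. By the Main Theorem, the mean dimension of $K$, which is at most $1$, is not attained. Thus the behavior of $\mdim(T,\epsilon)$ at small scales detects a missing frequency which the dimensions of the periodic sets do not see.

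\end{document}
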